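\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\operatorname}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Ham}{\op{Ham}}
\newcommand{\tHam}{\widetilde{\op{Ham}}}
\newcommand{\Sh}{\op{Sh}}
\newcommand{\Cal}{\op{Cal}}
\newcommand{\vol}{\op{vol}}
\newcommand{\supp}{\op{supp}}
\newcommand{\Sp}{\op{Sp}}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\PS}{\mathcal{P}}
\newcommand{\PA}{\mathcal{A}}
\newcommand{\PL}{\mathcal{L}}
\newcommand{\PT}{\mathcal{T}}

\begin{document}

\title{On the uniqueness and universality of the Shelukhin quasimorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
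On any closed symplectic manifold, the Shelukhin quasimorphism is, up to a factor, the only homogeneous quasimorphism of the universal cover of the Hamiltonian group whose defect tends to zero with the volume of the supports. Every other one is asymptotic to a multiple of it in the semiclassical limit. We also prove that the Gambaudo--Ghys construction has no analogue on simply connected manifolds of dimension at least four.
\end{abstract}

\section{Introduction}

By a theorem of Banyaga \cite{Ba}, the universal cover of the Hamiltonian group of a closed symplectic manifold has no non-zero morphism to $\R$. Quasimorphisms serve as a substitute, and several constructions are known. Floer theory provides some under assumptions on quantum homology \cite{EP}. Others come from averaging invariants of trajectories, in the braid groups of a surface \cite{GG} or in the fundamental group \cite{Po}. Finally, one can average the Maslov index of the differential. This idea of Ruelle \cite{Ru} and Barge--Ghys \cite{BG} was developed by Entov \cite{En} and Py \cite{Py}, and Shelukhin \cite{Sh} made it work on every closed symplectic manifold.

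This last quasimorphism also appears in geometric quantization. Charles \cite{Ch} built an asymptotic unitary representation of the prequantum automorphisms, and proved that the first two terms of its determinant are given by the Calabi morphism and the Shelukhin quasimorphism.

One may ask why quantization produces this particular invariant, and whether other soft constructions remain to be found. We answer these questions by theorems which apply to all quasimorphisms, with no continuity assumption.

\subsection{The defect on small sets}

Let $(M,\omega)$ be closed, connected and of dimension $2n \geqslant 2$. Write $\vol$ for the Liouville measure and $\tHam$ for the universal cover of $\Ham = \Ham(M)$. Let $\mathcal{Q}$ be the space of homogeneous quasimorphisms of $\tHam$. So $q\in \mathcal Q$ if $q(f^m) = m q(f)$ for all $m\in\Z$ and
$$ \be_q(f,g) = q(fg) - q(f) - q(g) $$
is bounded. Such a $q$ is invariant under conjugation and additive on commuting elements. Since $\pi_1(\Ham)$ is central, $\be_q$ is a function on $\Ham \times \Ham$. We denote by $\Sh\in\mathcal Q$ the homogenization of the Shelukhin quasimorphism. It is not zero \cite{Sh}.

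For an open set $U\subset M$, let $\Ham_c(U)$ be the group generated by the Hamiltonians compactly supported in $U$, and let $D_U(q)$ be the supremum of $|\be_q|$ on this group. The {\em defect} $D = D_M$ is a norm on $\mathcal Q$, because $\tHam$ is perfect.

We will use two seminorms. The first one measures the defect on sets of small diameter:
$$ c(q) = \lim_{r\to 0} r^{-2n} D_{Q_r}(q), $$
where $Q_r$ is a cube of side $r$ in a Darboux chart. We will see that this limit exists and is independent of the chart. The second one measures the defect on sets of small volume. Writing $|f| = \vol(\supp f)$ for $f \in \Ham$, we set
$$ \eta(q) = \lim_{v\to 0}\; \sup \bigl\{ |\be_q(f,g)| ;\; |f|, |g| \leqslant v \bigr\}. $$

\subsection{Two uniqueness theorems}

\begin{theo} \label{theo:main}
For any $q\in\mathcal Q$, there is a unique real number $b = b(q)$ such that $c(q - b\Sh) = 0$. It satisfies
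$$ \eta(q) \leqslant D(q - b \Sh) \leqslant C \eta(q), \qquad |b|\, D(\Sh) + \eta(q) \leqslant D(q), $$
where $C$ is an absolute constant. In particular, $\eta(q)=0$ if and only if $q$ is a multiple of $\Sh$.
\end{theo}

The splitting $\mathcal Q = \R \Sh \oplus \ker b$ resembles the Lebesgue decomposition of a measure. The absolutely continuous part is a line, and any element of $\ker b$ has a fixed proportion of its defect on sets of arbitrarily small volume. The last inequality gives a variational characterization as well: among the quasimorphisms with $b=1$, $\Sh$ is the only one with least defect.

For the quasimorphisms of \cite{GG} and \cite{Po}, the defect is controlled by the support of the isotopy rather than that of its endpoint. They satisfy $\sigma(q)=0$, where
$$ \sigma(q) = \lim_{v\to 0}\; \sup \bigl\{ D_U(q) ;\; \vol U \leqslant v \bigr\} \leqslant \eta (q). $$
This is the common feature of averaging constructions: when one integrates over configurations of points, those avoiding $U$ do not contribute.

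\begin{theo} \label{theo:soft}
If $M$ is simply connected and $n\geqslant 2$, then $\eta \leqslant 2\sigma$. So $\sigma(q)=0$ if and only if $q$ is a multiple of $\Sh$.
\end{theo}

By \cite{GG} and \cite{Po}, neither assumption can be removed. As an example, on the blow-up of $\mathbb{CP}^2$ considered in \cite{Sh}, $\Sh$ does not vanish on $\pi_1(\Ham)$. There, the group $\Ham$ itself has no non-zero homogeneous quasimorphism with $\sigma=0$.

The finite dimensional model for these theorems is the uniqueness of the Maslov quasimorphism of $\widetilde{\Sp}(2n,\R)$ \cite{BG}. For Hamiltonian groups, the closest results on arbitrary quasimorphisms are the packing inequalities of Burago, Ivanov and Polterovich \cite{BIP} and the automatic $\mathcal C^\infty$-continuity proved by Edtmair \cite{Ed}. Note that we do not classify $\ker b$, which contains the quasimorphisms of \cite{EP}.

\subsection{Semiclassical results}

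For a time-dependent Hamiltonian $H$, let $\phi_H\in\tHam$ be the class of its flow and $\|H\|_j = \max_t \|H_t\|_{\mathcal C^j}$. The next theorem concerns Hamiltonians of size $\hbar = r^2$ which vary at the scale $\sqrt\hbar$.

\begin{theo} \label{theo:planck}
If $\|H_r\|_j = \bigo(r^{2-j})$ as $r\to 0$ for every $j$, then for any $q\in\mathcal Q$,
$$ q(\phi_{H_r}) = b(q) \Sh(\phi_{H_r}) + o(1). $$
\end{theo}

On a Darboux ball, $\Sh$ is the sum of a multiple of the Calabi morphism and of the Ruelle--Barge--Ghys quasimorphism $\op{Ru}$, suitably normalized \cite{Sh}. Let $\phi$ be a compactly supported Hamiltonian isotopy of $\R^{2n}$, and $\phi_r$ its conjugate by the homothety of ratio $r$, placed in a Darboux chart. Applying the theorem to about $r^{-2n}$ disjoint copies of $\phi_r$, we get
$$ \lim_{r\to 0} r^{-2n} q(\phi_r) = b(q) \op{Ru}(\phi). $$

Theorem \ref{theo:main} also accounts for the presence of $\Sh$ in \cite{Ch}. Let $\widetilde{\det}$ be the lift of the argument of the determinant to the universal cover of $\op U(N)$.

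\begin{cor} \label{cor:det}
Let $\rho_k : \tHam \to \widetilde{\op U}(N_k)$ be any maps, and set $p_k = N_k^{-1}\,\widetilde{\det}\circ\rho_k$. Assume that there is $A$ such that for all $f,g$,
$$ \limsup_{k\to\infty} |p_k(fg) - p_k(f) - p_k(g)| \leqslant A(|f|+|g|). $$
Then $(p_k)$ is pointwise bounded, and each of its pointwise cluster points is at bounded distance from a multiple of $\Sh$.
\end{cor}

Here $|f|$ refers to the endpoint of $f$. The assumption is a form of locality: the error in the morphism equation is at most proportional to the number of quantum states carried by the supports.

\subsection{Structure of the article}

Section \ref{sec:cocycles} collects identities for $\be_q$ and a packing inequality. Section \ref{sec:small} estimates $q$ on Hamiltonians of small scale. In Section \ref{sec:piecewise}, we show that $\Ham$ is dense, for the norm $|\cdot|$, in a group of piecewise symplectomorphisms. This is the main idea: $\be_q$ extends to this group up to an error $\bigo(\eta)$, and is then determined by a cocycle of $\Sp(2n,\R)$. These cocycles are studied in Section \ref{sec:linear}. Theorems \ref{theo:main}, \ref{theo:planck} and Corollary \ref{cor:det} are proved in Section \ref{sec:proof1}, and Theorem \ref{theo:soft} in Section \ref{sec:proof2}.

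\section{Homogeneous cocycles} \label{sec:cocycles}

\subsection{Some identities}

A {\em homogeneous cocycle} of a group $K$ is a bounded function $\be$ on $K\times K$ such that
\begin{gather} \label{eq:cocycle}
\be(f,g) + \be(fg,h) = \be(g,h) + \be(f,gh), \qquad \be(f^i,f^j)=0.
\end{gather}
The function $\be_q$ is an example. Conversely, $\be$ defines a central extension $K\times\R$ with product $(f,s)(g,t) = (fg, s+t+\be(f,g))$. On this extension, $q(f,t)=t$ is a homogeneous quasimorphism with $\be_q=\be$.

\begin{lemma} \label{lem:id}
A homogeneous cocycle is invariant under conjugation and satisfies $\be(f,g) = \be(g,f) = -\be(f^{-1},g^{-1})$. Furthermore:
\begin{enumerate}
\item If $f_1,g_1$ commute with $f_2,g_2$, then $\be(f_1f_2,g_1g_2) = \be(f_1,g_1) + \be(f_2,g_2)$.
\item With $h_i = f^i h f^{-i}$, we have
\begin{gather}
\be(fh,gh') - \be(f,g) = \be(h'h_1, fg) + \be(h',h_1) - \be(h,f) - \be(h',g), \label{eq:perturb} \\
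\be(h,f) = \frac1m \sum_{i=1}^{m-1} \be(h_0\cdots h_{i-1}, h_i) + \frac1m \be(h_0\cdots h_{m-1}, f^m). \label{eq:power}
\end{gather}
\item For any subgroup of finite index $k$ of the free group on two letters, there are words $u_i,v_i$ in this subgroup such that
\begin{gather} \label{eq:cover}
\be(f,g) = \frac1k \sum_{i=1}^k \be\bigl(u_i(f,g), v_i(f,g)\bigr).
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the extension. The first claims follow from the invariance and homogeneity of $q$. If $z=[x,y]$ lies in the central subgroup $\R$, then $q(z^m) = q([x^m,y])$ is bounded, so $z$ is trivial. Thus commuting elements have commuting lifts, which gives the first point.

For the second one, apply $q$ to $fhgh'$, which is conjugate to $h'h_1fg$, and to $(hf)^m = h_0\cdots h_{m-1}f^m$.

The third one is a standard covering argument, cf.\ \cite{Ca}. View the free group as the fundamental group of a pair of pants. Then $-\be(f,g)$ is the sum of the values of $q$ on the oriented boundary. On a cover of degree $k$, this sum is multiplied by $k$. Cut the cover into $k$ pairs of pants; the contributions of the interior curves cancel.
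\end{proof}

\begin{lemma} \label{lem:sh}
If $p:\tHam\to\R$ satisfies $|p(fg)-p(f)-p(g)| \leqslant A(|f|+|g|)$, then its homogenization $q$ satisfies $\eta(q)=0$. In particular $\eta(\Sh)=0$.
\end{lemma}

\begin{proof}
Since $|f^m|\leqslant |f|$, we have $|q(f)-p(f)|\leqslant 2A|f|$, and the first claim follows. By \cite{Sh}, $\Sh$ is the homogenization of a function whose coboundary is the Reznikov cocycle \cite{Re}. This is the integral over $x\in M$ of the symplectic area of the geodesic triangle with vertices $j(x)$, $f_*j(x)$, $(fg)_*j(x)$, where $j$ is a fixed compatible almost complex structure. This area is uniformly bounded, and vanishes when $x\notin\supp f$.
\end{proof}

\subsection{Packing}

The group $\Ham$ acts transitively on germs of Darboux charts, and it can translate a cube within a chart. So, given finitely many compact subsets of Darboux charts, the parametrized cubes of side $r$ which meet them are all conjugate when $r$ is small. We write $D_r(q)$ for their common defect. For an open set $X \subset M$, we define $\eta_X$ like $\eta$, but with $f,g\in\Ham_c(X)$. The following inequality refines a packing argument of \cite{BIP}.

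\begin{prop} \label{prop:packing}
The limit $c(q) = \lim r^{-2n}D_r(q)$ exists, and for any open set $X$,
\begin{gather} \label{eq:packing}
\eta_X(q) + c(q)\vol X \leqslant D_X(q).
\end{gather}
In particular, $\eta_{Q_r}(q) = o(r^{2n})$.
\end{prop}

\begin{proof}
Define first $c(q)$ as an upper limit. Let $f,g\in\Ham_c(X)$, and let $V$ be the complement of their supports in $X$. It contains $(\vol V - o(1))r^{-2n}$ disjoint cubes of side $r$. By Lemma \ref{lem:id}, the values of $\be_q$ on disjoint supports add up, and we may choose their signs. So
$$|\be_q(f,g)| + c(q)\vol V\leqslant D_X(q),$$
which gives \eqref{eq:packing}. With $X=M$, we see that $c(q)$ is finite. With $X=Q_r$, we get $0 \leqslant r^{-2n} \eta_{Q_r}(q) \leqslant r^{-2n}D_r(q) - c(q)$, and the other claims follow.
\end{proof}

\section{Hamiltonians of small scale} \label{sec:small}

In this section, a Hamiltonian is a continuous path of smooth functions. The product of the flows of $H$ and $K$ is generated by $H\# K = H_t + K_t\circ(\phi_H^t)^{-1}$. We write $\Cal H = \int_0^1\!\int H_t \, d\!\vol\, dt$.

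Let $Q\subset\R^{2n}$ be the closed unit cube and $Q'$ the concentric open cube of side $2$. Fix a function $\theta$ supported in $Q$ with integral $1$. The next lemma rests on the local boundedness of commutator length, of which a much finer version is proved in \cite{Ed}.

\begin{lemma} \label{lem:baire}
There exist $k\geqslant 2$ and $C$ with the following property. Let $q$ be a homogeneous quasimorphism of $\tHam_c(Q')$ with defect $D$, and let $\lambda$ be the additive function $\lambda(t) = q(\phi_{t\theta})$. Then for any $H$ supported in $Q$,
$$ |q(\phi_H) - \lambda(\Cal H)| \leqslant C D\, (1+\|H\|_k). $$
\end{lemma}

\begin{proof}
The Hamiltonians supported in $Q$ with $\Cal H=0$ form a Polish group $E$ for the product $\#$. Let $(K_m)$ be a compact exhaustion of $Q'$. Let $E_m \subset E$ consist of the $H$ whose flow is homotopic to a product of $m$ commutators of flows, these flows and the homotopy being supported in $K_m$. The sets $E_m$ are analytic, and they cover $E$ because the kernel of $\Cal$ in $\tHam_c(Q')$ is perfect \cite{Ba}. So one of them is not meager, and by the Pettis theorem \cite[9.9, 21.6]{Ke}, $E_m^{-1}E_m$ contains a neighborhood $\{\|H\|_k\leqslant\ep\}$ of $0$ in $E$. On this neighborhood, $|q(\phi_H)|\leqslant 4mD$.

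For a general $H$, cut the time interval into $\bigo(1+\|H\|_k)$ pieces, so that each reparametrized piece $H'$ has a small norm. Then $(-t\theta)\# H'$, with $t=\Cal H'$, lies in this neighborhood. Summing over the pieces gives the result.
\end{proof}

On $M$, set $N_r(H) = \max_{j\leqslant k} r^{j-2}\|H\|_j$.

\begin{prop} \label{prop:frag}
There is $C$, depending only on $M$ and the chosen norms, with the following property. If $r$ is small, $L\geqslant 1$, $\|H\|_0\leqslant r^2$, $\|H\|_1\leqslant r$ and $N_r(H)\leqslant L$, then for any $q \in \mathcal Q$,
$$ |q(\phi_H)| \leqslant C D(q) + C L\, r^{-2n} D_{Cr}(q). $$
\end{prop}

\begin{proof}
At the cost of doubling the bounds, we assume that each $H_t$ has mean zero. Choose a partition of unity by $\bigo(r^{-2n})$ functions $\chi$, supported in cubes of side $r$ of a fixed finite Darboux atlas, with bounded overlap and $\|\chi\|_j = \bigo(r^{-j})$. If $\rho$ is the sum of any set of these functions, the flow of $\rho H$ has speed at most $C_1r$.

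Split the partition into a bounded number $J$ of families, so that within each family the $2C_1r$-neighborhoods of the supports are disjoint. Let $F_i$ be the product of $H$ with the sum of the first $i$ families. The path $(\phi^t_{F_{i-1}})^{-1}\phi^t_{F_i}$ is generated by the sum, over the $i$-th family, of the Hamiltonians $(\chi H)\circ\phi^t_{F_{i-1}}$. These have disjoint supports. Denoting by $\psi_\chi$ the classes of their flows, we get
$$ \Bigl| q(\phi_H) - \sum_\chi q(\psi_\chi) \Bigr| \leqslant J D(q). $$

Fix $\chi$. Let $A$ be the product of $F_{i-1}$ with a cut-off function at scale $r$, equal to $1$ on the $2C_1r$-neighborhood of $\supp\chi$ and supported in a cube of side $s=C_2r$. The trajectories of $A$ and $F_{i-1}$ which meet $\supp\chi$ are the same, so $\psi_\chi = \phi_A^{-1}\phi_{A+\chi H}$. After the rescaling $A\mapsto s^{-2}A(s\,\cdot)$, both $A$ and $A+\chi H$ have $\mathcal C^k$ norm $\bigo(L)$. By Lemma \ref{lem:baire},
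$$ q(\psi_\chi) = \lambda_s(\Cal(\chi H)) + \bigo\bigl(L\, D_{2s}(q)\bigr). $$
The additive function $\lambda_s$ is the same for all $\chi$, because the cubes are conjugate. Since $\sum_\chi\Cal(\chi H)=0$, its contributions cancel.
\end{proof}

We say that a family $h_r=\phi_{H_r}$ is {\em negligible} if $\|H_r\|_j = o(r^{2-j})$ for every $j$. Negligible families form a group, which is stable under conjugation by any fixed element of $\tHam$.

\begin{cor} \label{cor:small}
Let $q \in \mathcal Q$.
\begin{enumerate}
\item If $c(q)=0$ and $N_r(H_r)$ is bounded, then $q(\phi_{H_r})\to 0$.
\item If $h_r$, $h_r'$ are negligible, then $\be_q(fh_r,gh'_r)\to\be_q(f,g)$ for all $f,g$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume that $N_r(H_r)\leqslant L$, with $L \geqslant 1$. By concatenation, $\phi_{H_r}^m$ is generated by a Hamiltonian with $N_r\leqslant 2mL$. Proposition \ref{prop:frag} applies to it at the scale $2mLr$, with $(2mL)^{k-1}$ in place of $L$. If $c(q)=0$, this gives $\limsup |q(\phi_{H_r})|\leqslant CD(q)/m$ for every $m$.

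If $h_r$ is negligible, so are its powers. Proposition \ref{prop:frag} with $L=1$ then bounds $m\limsup|q(h_r)|$ independently of $m$, so $q(h_r)\to0$. Hence $\be_q$ tends to $0$ on pairs of negligible families. By \eqref{eq:power}, $\be_q(h_r,f)\to 0$ for fixed $f$, and we conclude with \eqref{eq:perturb}.
\end{proof}

\section{Piecewise symplectomorphisms} \label{sec:piecewise}

A {\em piecewise symplectomorphism} between two symplectic manifolds is a symplectomorphism between open subsets of full measure. We identify two of them when they agree on such a subset. Any two open sets of $M$ or $\R^{2n}$ with the same finite volume are related by such a map: remove from both the same finite number of equal closed Darboux cubes, filling at least half of the volume, and repeat. Between open sets of $\R^{2n}$, this gives a map which is locally a translation.

Let $X\subset M$ be open and connected, and let $\PS(X)$ be its group of piecewise symplectomorphisms. It is a symplectic version of the full groups of ergodic theory. Let $|f|$ be the volume of the complement of the interior of $\{f=\op{id}\}$. This extends our earlier notation, and $d(f,g)=|f^{-1}g|$ is a bi-invariant distance.

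The next result is in the spirit of Katok's approximate realization of permutations by Hamiltonian flows \cite{Ka}. Here the approximating map has to be equal to the given one on most of $X$.

\begin{prop} \label{prop:dense}
$\Ham_c(X)$ is dense in $\PS(X)$.
\end{prop}

\begin{proof}
Call an open set {\em tame} if its boundary in $X$ has measure zero. Up to null sets, this property is preserved by $\PS(X)$. For a piecewise symplectomorphism $e:A\to A'$ between disjoint tame sets, let $s_e$ be the involution equal to $e$ on $A$, to $e^{-1}$ on $A'$ and to the identity elsewhere. Let $\mathcal H$ be the closure of $\Ham_c(X)$, which is a group. We first show that it contains every $s_e$.

Let $B$ be a small ball centered at the origin of a Darboux chart. The map $\iota$ equal to $-\op{id}$ on $B$ and to the identity elsewhere is in $\mathcal H$: cut off the half-turn in a thin shell. Let $B'$ be a smaller ball centered at $x\in\partial B$. Choose a Hamiltonian diffeomorphism $h$, supported in $B'\cup -B'$ and commuting with $-\op{id}$, such that $h(B)\neq B$. Then $\iota h\iota h^{-1}$ is $-\op{id}$ on the symmetric difference of $B$ and $h(B)$, and the identity elsewhere. So it exchanges $W$ and $-W$ for a non-empty tame set $W\subset B'$.

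Rescale this construction by $r$, and slide the balls $\pm rB'$ until their centers are back at $\pm x$. We obtain that, for all small $r$, $\mathcal H$ contains the involution exchanging $x+z$ and $-x-z$ for $z\in W_r := r(W-x)$.

Now let $y\in A$ be a point where $e$ is defined, and use Darboux coordinates near $y$. The group $\Ham_c(X)$ acts transitively on pairs of germs of Darboux charts with distinct centers. So one of its elements sends $x+z$ to $y+z$ and $-x-z$ to $e(y+z)$ for small $z$. By conjugation, $\mathcal H$ contains the involution defined by the restriction of $e$ to $y+W_r$, for all small $r$. By the Vitali covering theorem, finitely many disjoint sets of this form fill $A$ up to an arbitrarily small volume. Hence $s_e\in\mathcal H$.

Finally, let $f\in\PS(X)$ and let $\delta>0$ be small. Choose disjoint tame sets $A_1,\dots,A_m$, each of volume at most $\delta/2$, with total volume $\vol X-\delta$. Suppose that $f'\in\mathcal Hf$ is the identity on $A_1,\dots,A_{j-1}$. There is room for a tame set $A'$, with the same volume as $A_j$, disjoint from $A_1,\dots,A_j$ and $f'(A_j)$. Choose $e:A_j\to A'$. Then $s_e\, s_{e f'^{-1}} f'$ is the identity on $A_1,\dots,A_j$. By induction, $\mathcal Hf$ contains an element of norm at most $\delta$.
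\end{proof}

\section{Cocycles of the linear symplectic group} \label{sec:linear}

Here the groups are considered as discrete. The first lemma is essentially known, cf.\ \cite{BG}, \cite{MM} for the real field. We need it for a larger field in order to obtain a stable version.

\begin{lemma} \label{lem:field}
Let $F$ be an ordered field whose positive elements are squares. The homogeneous cocycles of $\Sp(2n,F)$ form a space of dimension at most $1$.
\end{lemma}

\begin{proof}
We use the following facts from \cite[\S\S 6--7]{St}. The universal central extension of $\Sp(2n,F)$ contains elements $h(t)$, $t\in F^*$, which lift the diagonal subgroup attached to a long root and satisfy
$$ h(s)h(t)h(s)^{-1} = h(s^2t)h(s^2)^{-1}. $$
The kernel of this extension is generated by the symbols $h(s)h(t)h(st)^{-1}$.

On this extension, a homogeneous cocycle $\be$ is the coboundary of a unique homogeneous quasimorphism $q$. The $h(t)$ generate a nilpotent group, on which $q$ is therefore a morphism. So $u(t)=q(h(t))$ satisfies $u(pt)=u(p)+u(t)$ for $p>0$. Consequently, the value of $q$ on a symbol is $2u(-1)$ if $s,t<0$, and $0$ otherwise.

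If $u(-1)=0$, then $q$ descends to $\Sp(2n,F)$. There, any element is a product of boundedly many transvections, and a transvection is conjugate to its fourth power. So $q$ is bounded, hence zero. Thus the linear form $\be\mapsto u(-1)$ is injective.
\end{proof}

\begin{prop} \label{prop:stable}
Let $\gamma_0$ be a non-zero homogeneous cocycle of $\Sp(2n,\R)$. Any bounded function $\gamma$ satisfying \eqref{eq:cocycle} up to an error $\ep$ is at uniform distance at most $C_n\ep$ from $\R\gamma_0$, where $C_n$ depends only on $n$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:field}, the line $\R\gamma_0$ depends only on $n$. Suppose that there is no such constant. After subtracting multiples of $\gamma_0$ and rescaling, we find functions $\gamma_j$, $j \geqslant 1$, of norm $1$, at distance $1$ from $\R\gamma_0$, whose errors tend to $0$. Let $F$ be the ultrapower of $\R$ for a non-principal ultrafilter. The limits of $\gamma_j(A_j,B_j)$ and $\gamma_0(A_j,B_j)$ along this ultrafilter are two homogeneous cocycles of $\Sp(2n,F)$. The second one is not zero, and the first one is at distance at least $1$ from each of its multiples. This contradicts Lemma \ref{lem:field}.
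\end{proof}

\section{Proof of Theorems \ref{theo:main}, \ref{theo:planck} and Corollary \ref{cor:det}} \label{sec:proof1}

Fix a connected open set $X\subset M$ and $q\in\mathcal Q$. Write $\be=\be_q$, $\eta=\eta_X(q)$ and $D=D_X(q)$. In this section, the constants in the $\bigo$'s are absolute.

\subsection*{Extension of the cocycle}

By \eqref{eq:power}, taking first $m$ large and then $|h|$ small, we have $|\be(h,f)|\leqslant\eta+o(1)$ as $|h|\to0$, uniformly in $f \in \Ham_c(X)$. So by \eqref{eq:perturb}, for any $\ep>0$ there is $\delta>0$ such that
\begin{gather} \label{eq:cont}
d(f,f')<\delta,\quad d(g,g')<\delta \quad\Longrightarrow\quad |\be(f,g)-\be(f',g')|\leqslant 4\eta+\ep.
\end{gather}
Using Proposition \ref{prop:dense}, choose for each $f\in\PS(X)$ a sequence $f_j\to f$ in $\Ham_c(X)$, constant when $f\in\Ham_c(X)$. Define $\be(f,g)$ as the limit of $\be(f_j,g_j)$ along a fixed non-principal ultrafilter. This extension is linear in $q$, is bounded by $D$, and still satisfies \eqref{eq:cont}. Replacing each letter by its approximations, we see that \eqref{eq:cocycle}, \eqref{eq:perturb}, \eqref{eq:power} and \eqref{eq:cover} hold in $\PS(X)$ up to $\bigo(\eta)$. Since the sums are averages, this error does not depend on $m$ or $k$.

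Fix a piecewise symplectomorphism from $X$ to a cube of $\R^{2n}$, and use it as a coordinate system. We then have three subgroups
$$ \PT\subset\PL\subset\PA\subset\PS(X). $$
Here $\PA$ consists of the locally affine maps with finitely many linear parts, $\PL$ of those with a single linear part, and $\PT$ of those with trivial linear part. By the beginning of Section \ref{sec:piecewise}, there is an exact sequence
$$ 1\to\PT\to\PL\to\Sp(2n,\R)\to 1. $$
For a subgroup $K$, let $\|\be\|_K$ be the supremum of $|\be|$ on $K\times K$.

\begin{lemma} \label{lem:transl}
Let $f,g\in\PS(X)$ and $h,h'\in\PT$. Assume that the conjugates of $h$ and $h'$ by all words of length at most $2m$ in $f,g$ belong to $\PT$. Then
$$ \be(fh,gh') = \be(f,g) + \bigo(\eta + D/m). $$
\end{lemma}

\begin{proof}
By \eqref{eq:perturb} and \eqref{eq:power}, it suffices to show that $\|\be\|_\PT=\bigo(\eta)$. By \eqref{eq:cover}, $\be$ is $\bigo(\eta)$ on any finite subgroup. So by \eqref{eq:cont}, it suffices to approximate any $u,v\in\PT$ by a pair generating a finite group.

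View the coordinate cube as a torus. Outside a set of small volume, $u$ and $v$ involve finitely many translation vectors. These generate an abelian group $\Lambda$ acting freely on the torus. Let $\Pi\subset\Lambda$ be the product of the torsion subgroup with a large box. By the Rokhlin lemma \cite{OW}, there is a compact set whose translates by $\Pi$ are disjoint and fill most of the torus. Cover it, up to a null set, by finitely many small disjoint open cubes $B_\alpha$, so that the $\lambda+B_\alpha$, $\lambda\in \Pi$, are still disjoint. On most of these cubes, in the sense of volume, $u$ and $v$ act as translations onto cubes $\lambda'+B_\alpha$ with $\lambda'\in \Pi$. Extend these two partial maps to permutations of the cubes by translations, and by the identity elsewhere.
\end{proof}

\subsection*{Reduction to a single linear part}

\begin{prop} \label{prop:reduction}
We have $D \leqslant \min\bigl( c(q)\vol X,\; \|\be\|_\PL \bigr) + \bigo(\eta)$.
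\end{prop}

\begin{proof}
Fix $\ep>0$ and the corresponding $\delta$ in \eqref{eq:cont}. We proceed in three steps.

{\em Linearization.} Let $f\in\Ham_c(X)$. Choose a compact set of almost full volume, near which the coordinates of $x$ and of $f(x)$ are both defined. Cover it by the cubes of a grid of mesh $r$. On such a cube, let $A$ be the affine symplectic map tangent to $f$ at the center. After rescaling to the unit cube centered at $0$, the map $u=f^{-1}A$ tends to the identity in the $\mathcal C^\infty$ topology as $r\to 0$, uniformly in the cube. The same holds for the symplectic isotopy $t^{-1}u(t\,\cdot)$ from the identity to $u$.

Cut off the Hamiltonian of this isotopy near the boundary of the unit cube, by a function independent of $r$. Doing so in every cube, we obtain a negligible family $h_r$ such that $fh_r$ is affine on each of finitely many cubes, of total volume larger than $\vol X-\delta$. So $d(fh_r,\PA)<\delta$. Treat a second element $g$ in the same way. By Corollary \ref{cor:small} and \eqref{eq:cont},
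$$ D\leqslant\|\be\|_\PA+\bigo(\eta+\ep). $$

{\em Reduction to permutations of cubes.} Let now $f,g\in\PA$, and choose $m$ with $D/m\leqslant\ep$. Partition $X$, up to a null set, into finitely many open sets $P$, on each of which all words of length at most $2m$ in $f,g$ have constant linear part. Any $h,h'\in\PT$ preserving each $P$ satisfy the assumption of Lemma \ref{lem:transl}.

Choose compact subsets of the sets $P\cap f(P')\cap g(P'')$, inside the domain of the coordinates, with total volume larger than $\vol X-\delta/2$. Let $Q_1,\dots,Q_N$ be the cubes of a grid of mesh $r$ which meet them. We take $r$ so small that each $Q_i$ lies in one of these intersections, that the $Q_i$ are conjugate Darboux cubes, and that $ND_r(q)\leqslant c(q)\vol X+\ep$. Let $\mathcal W \subset \PA$ be the group of maps which permute the $Q_i$, have a single linear part on each of them, and are the identity elsewhere. Let $\mathcal W_0$ be the finite index subgroup preserving each $Q_i$.

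For each $P$, match as many cubes of $P$ as possible with distinct cubes of $f(P)$. Since $\vol f(P)=\vol P$, the matched cubes have total volume larger than $\vol X-\delta$. Choose $h\in\PT$, preserving each $P$, which sends $Q_i$ onto $f^{-1}(Q_j)$ whenever $Q_i$ is matched with $Q_j$. Then $fh$ agrees on the matched cubes with an element of $\mathcal W$, so $d(fh,\mathcal W)<\delta$. Construct $h'$ for $g$ in the same way. By Lemma \ref{lem:transl}, \eqref{eq:cont} and \eqref{eq:cover},
$$ |\be(f,g)|\leqslant\|\be\|_{\mathcal W}+\bigo(\eta+\ep)\leqslant\|\be\|_{\mathcal W_0}+\bigo(\eta+\ep). $$

{\em Comparison with the diagonal.} Identify all the $Q_i$ with $Q_1$ by translations, and consider two elements $(f_i)$, $(g_i)$ of $\mathcal W_0$. By Proposition \ref{prop:dense}, there are $u_i,v_i\in\Ham_c(Q_1)$ at distance less than $\delta/2N$ from $f_i,g_i$. For smooth maps, Lemma \ref{lem:id} holds without error, so
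$$ \be\bigl((f_i),(g_i)\bigr) = \sum_{i=1}^N \be(u_i,v_i) + \bigo(\eta+\ep). $$
On one hand, $N|\be(u_i,v_i)|\leqslant ND_r(q)\leqslant c(q)\vol X+\ep$. On the other hand, $N\be(u_i,v_i)$ is the value of $\be$ on the maps $(u_i,\dots,u_i)$ and $(v_i,\dots,v_i)$, which are at distance less than $\delta$ from $\PL$. So $N|\be(u_i,v_i)|\leqslant\|\be\|_\PL+4\eta+\ep$.

We conclude by combining the three steps and letting $\ep$ tend to $0$.
\end{proof}

\subsection*{End of the proofs}

Since $\eta(\Sh)=0$, Propositions \ref{prop:packing} and \ref{prop:reduction} with $X=M$ give
\begin{gather} \label{eq:csh}
c(\Sh)\vol M = D(\Sh) > 0.
\end{gather}
By \eqref{eq:packing}, it follows that $D_X(\Sh)>0$ for every $X$.

Fix a set-theoretic section $s$ of $\PL\to\Sp(2n,\R)$, and set $\gamma_q(A,B)=\be_q(s(A),s(B))$. As $\PT$ is normal in $\PL$, Lemma \ref{lem:transl} applies with any $m$. So on $\PL$, the function $\be_q$ is the pull-back of $\gamma_q$ up to $\bigo(\eta_X(q))$, and $\gamma_q$ satisfies \eqref{eq:cocycle} up to $\bigo(\eta_X(q))$.

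In particular $\gamma_{\Sh}$ is a homogeneous cocycle. It is not zero, by Proposition \ref{prop:reduction}. By Proposition \ref{prop:stable}, there is $b_X$ such that $\gamma_q-b_X\gamma_{\Sh}$ is $\bigo(C_n\eta_X(q))$. Apply Proposition \ref{prop:reduction} to $q-b_X\Sh$, which has the same $\eta_X$ as $q$. We get
\begin{gather} \label{eq:bx}
D_X(q-b_X\Sh)\leqslant C'_n\,\eta_X(q),
\end{gather}
with $C_n'$ depending only on $n$.

\begin{proof}[Proof of Theorem \ref{theo:main}]
Take $X=Q_r$ in \eqref{eq:bx} and write $b_r = b_X$. By Proposition \ref{prop:packing},
$$ c(q-b_r\Sh)\leqslant r^{-2n}D_r(q-b_r\Sh)\leqslant C'_n r^{-2n}\eta_{Q_r}(q)\longrightarrow 0. $$
Since $c$ is a seminorm and $c(\Sh)>0$, the numbers $b_r$ converge, and their limit is the unique $b$ with $c(q-b\Sh)=0$.

We have $\eta(q)=\eta(q-b\Sh)\leqslant D(q-b\Sh)$. The bound $D(q-b\Sh)\leqslant C\eta(q)$ is Proposition \ref{prop:reduction} with $X=M$. Finally $c(q)=|b|\,c(\Sh)$, so the last inequality follows from \eqref{eq:packing} and \eqref{eq:csh}.
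\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:planck}]
Apply the first part of Corollary \ref{cor:small} to $q-b(q)\Sh$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:det}]
Any $f \in \tHam$ is a product of commutators, so $p_k(f)$ is bounded. A cluster point is a quasimorphism satisfying the assumption of Lemma \ref{lem:sh}. By Theorem \ref{theo:main}, its homogenization is a multiple of $\Sh$.
\end{proof}

\section{Proof of Theorem \ref{theo:soft}} \label{sec:proof2}

Assume that $M$ is simply connected and $n\geqslant 2$. We have to pass from diffeomorphisms with small support to isotopies with small support. The point of the next lemma is that its constant does not depend on the isotopy.

Let $Y$ be the complement in $M$ of finitely many disjoint closed balls, and $O\subset Y$ a non-empty open set. A compactly supported symplectic isotopy $(f_t)$ of $Y$ is {\em trivial over $O$} if $f_1$ is the identity on $O$ and, for each $x\in O$, the loop defined by $d_xf_t$ is contractible in the symplectic frame bundle of $Y$.

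\begin{lemma} \label{lem:balls}
There is $\kappa>0$, depending only on $n$, with the following property. If $(f_t)$ is trivial over $O$, there is a finite union $Z\subset O$ of disjoint closed balls, with $\vol Z\geqslant\kappa\vol O$, such that $(f_t)$ is homotopic with fixed endpoints, among compactly supported isotopies of $Y$, to one compactly supported in $Y\setminus Z$.
\end{lemma}

\begin{proof}
Let $K\subset\R^{2n}$ be a finite union of disjoint closed cubes. All embeddings will be symplectic. For small $s$, call {\em sites} the points of $100s\,\Z^{2n}\cap K$ at distance at least $100s$ from $\partial K$. We number them by non-increasing first coordinate. Let $Z_s$ be the union of the closed balls of radius $s$ centered at the sites. Let $\mathcal E$ be the space of embeddings $Z_s\to Y$, modulo unitary rotations of each ball. An embedding $K\to Y$ restricts to a point of $\mathcal E$.

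{\em Transfer paths.} Let $e,e':K\to Y$ have disjoint images. Choose a compatible almost complex structure $j$ which is standard on both. The exponential map, corrected by Moser's method, attaches to each point an embedded ball of radius $s$, defined modulo $\op U(n)$ and depending continuously on the point and on $j$. Define a path $[e,e']$ in $\mathcal E$ by moving the balls one after the other, in the order of the sites, from their position under $e$ to their position under $e'$. The center of the moving ball is required to stay in a large compact simply connected domain of $Y$, at distance at least $10s$ from the other centers.

The region allowed for this center is simply connected, so each move is unique up to homotopy. When $(e,e',j)$ runs over a given path, these regions form a locally trivial fibration for small $s$, so $[e,e']$ can be chosen continuously. In particular, for small $s$, two given choices of $j$ lead to the same homotopy class.

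We claim that if $e,e',e''$ have disjoint images and $s$ is small, then
\begin{gather} \label{eq:triangle}
[e,e']\,[e',e'']\simeq[e,e''].
\end{gather}
Two successive moves of the same ball make a single move. So it suffices to show, for $i<l$, that the move of the ball $i$ from $e'$ to $e''$ commutes up to homotopy with the move of the ball $l$ from $e$ to $e'$. Call left and right the two faces of a cube transverse to the first axis. Choose disjoint compact path-connected sets $U\supset e(K)$ and $U'\supset e''(K)$, which meet $e'(K)$ exactly in the left faces and in the right faces respectively. Let the ball $l$ travel in $U$, then along the first axis to its site. Let the ball $i$ travel along the first axis to the right face, then in $U'$. By our numbering, these routes are at distance at least $100s$. After detours around the other centers, they are still at distance more than $10s$. So the two moves can be performed independently, and \eqref{eq:triangle} follows.

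{\em Contraction of the loop.} Choose $K$ with $\vol K=\frac1{10}\vol O$ and an embedding $e_0:K\to O$. Then $e_t=f_te_0$ is a loop. Choose $0=t_0<\dots<t_N=1$ so that the union $T_i$ of the $e_t(K)$, $t\in[t_{i-1},t_i]$, has volume at most $2\vol K$. Choose successively open sets $V_i \subset Y$ of volume $2\vol K$, with null boundary, such that $V_i$ is disjoint from $T_i$, $e_0(K)$ and $V_{i-1}$. Now replace $K$ by a union of much smaller disjoint subcubes, keeping half of its volume, so that there are embeddings $g_i:K\to V_i$.

Only finitely many triples and paths of embeddings occur below, so we can fix $s$ small enough for all of them. By continuity of the transfer paths, the restriction of $e_t$ to $[t_{i-1},t_i]$ is homotopic in $\mathcal E$ to $[e_{t_{i-1}},g_i]\,[e_{t_i},g_i]^{-1}$. By \eqref{eq:triangle} for $(e_{t_i},g_i,g_{i+1})$, the whole loop is homotopic to
$$ [e_0,g_1]\,[g_1,g_2]\cdots[g_{N-1},g_N]\,[e_0,g_N]^{-1}. $$
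By \eqref{eq:triangle} for $(e_0,g_i,g_{i+1})$, it is contractible in $\mathcal E$.

Therefore, as a loop of embeddings of $Z_s$, it is homotopic to a product of loops of rotations of the individual balls. By assumption, each of these is contractible in the frame bundle of $Y$. Removing the other balls does not change the fundamental group of this bundle, so each rotation loop can be contracted by moving only the corresponding ball.

By the isotopy extension theorem with parameters, $(f_t)$ is thus homotopic with fixed endpoints to an isotopy fixing $e_0(Z_s)$ pointwise. We take for $Z$ the image of the concentric balls of radius $s/2$.
\end{proof}

\begin{cor} \label{cor:isotopy}
If an isotopy $(f_t)$ of $M$ is trivial over $O$, then for any $\ep>0$, $f_1$ is the endpoint of a Hamiltonian isotopy whose support has volume at most $\vol(M\setminus O)+\ep$.
\end{cor}

\begin{proof}
The frame bundles of $Y$ and $Y \setminus Z$ have the same fundamental group. So the isotopy of $Y\setminus Z$ given by Lemma \ref{lem:balls} is trivial over $O\setminus Z$, and we can iterate. After $m$ steps, the remaining part of $O$ has volume at most $(1-\kappa)^m\vol O$. The resulting isotopy is Hamiltonian because $M$ is simply connected.
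\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:soft}]
Choose $f_j,g_j \in \Ham$ with $|f_j|,|g_j|\to0$ and $|\be_q(f_j,g_j)|\to\eta(q)$, and choose isotopies leading to them. Let $F$ be the free group on two letters, $F'=[F,F]$ and $F''=[F',F']$. A limit along a non-principal ultrafilter defines a homogeneous cocycle of $F$,
$$ \be_\infty(u,v)=\lim_j\be_q\bigl(u(f_j,g_j),v(f_j,g_j)\bigr), $$
whose supremum is at least $\eta(q)$.

Let $O_j$ be the complement of the supports of $f_j$ and $g_j$. At each point of $O_j$, the loops of frames define a morphism from $F$ to the fundamental group of the frame bundle of $M$, which is cyclic. So for $w\in F'$, the isotopy $w(f_j,g_j)$ is trivial over $O_j$. By Corollary \ref{cor:isotopy}, its endpoint is reached by an isotopy whose support has volume tending to $0$. Furthermore, the commutator of two isotopies is generated by a Hamiltonian vanishing outside their supports. Hence for $u,v\in F''$, both $u(f_j,g_j)$ and $v(f_j,g_j)$ lie in $\Ham_c(U_j)$, for open sets $U_j$ with $\vol U_j\to0$. So $|\be_\infty|\leqslant\sigma(q)$ on $F''$.

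We conclude with two standard facts \cite[Chapter 2]{Ca}. Since $F/F''$ is amenable, the restriction $H^2_b(F;\R)\to H^2_b(F'';\R)$ is isometric. And the defect of a homogeneous quasimorphism is at most twice the norm of its bounded class. As $F$ is free, $\be_\infty$ is the coboundary of such a quasimorphism, and we obtain $\eta(q)\leqslant2\sigma(q)$. The last assertion follows from Theorem \ref{theo:main}.
\end{proof}

\begin{thebibliography}{BIP}

\bibitem[Ba]{Ba} A. Banyaga, Sur la structure du groupe des diff\'eomorphismes qui pr\'eservent une forme symplectique, {\em Comment. Math. Helv.} 53 (1978).

\bibitem[BG]{BG} J. Barge and \'E. Ghys, Cocycles d'Euler et de Maslov, {\em Math. Ann.} 294 (1992).

\bibitem[BIP]{BIP} D. Burago, S. Ivanov and L. Polterovich, Conjugation-invariant norms on groups of geometric origin, {\em Adv. Stud. Pure Math.} 52 (2008).

\bibitem[Ca]{Ca} D. Calegari, {\em scl}, MSJ Memoirs 20, 2009.

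\bibitem[Ch]{Ch} L. Charles, On a quasimorphism of Hamiltonian diffeomorphisms and quantization, arXiv preprint, 2019.

\bibitem[Ed]{Ed} O. Edtmair, Smooth perfectness of Hamiltonian diffeomorphism groups, arXiv:2509.16327.

\bibitem[En]{En} M. Entov, Commutator length of symplectomorphisms, {\em Comment. Math. Helv.} 79 (2004).

\bibitem[EP]{EP} M. Entov and L. Polterovich, Calabi quasimorphism and quantum homology, {\em Int. Math. Res. Not.} (2003).

\bibitem[GG]{GG} J.-M. Gambaudo and \'E. Ghys, Commutators and diffeomorphisms of surfaces, {\em Ergodic Theory Dynam. Systems} 24 (2004).

\bibitem[Ka]{Ka} A. Katok, Ergodic perturbations of degenerate integrable Hamiltonian systems, {\em Math. USSR Izv.} 7 (1973).

\bibitem[Ke]{Ke} A. Kechris, {\em Classical descriptive set theory}, Springer, 1995.

\bibitem[MM]{MM} S. Matsumoto and S. Morita, Bounded cohomology of certain groups of homeomorphisms, {\em Proc. Amer. Math. Soc.} 94 (1985).

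\bibitem[OW]{OW} D. Ornstein and B. Weiss, Entropy and isomorphism theorems for actions of amenable groups, {\em J. Analyse Math.} 48 (1987).

\bibitem[Po]{Po} L. Polterovich, Floer homology, dynamics and groups, in {\em Morse theoretic methods in nonlinear analysis and in symplectic topology}, Springer, 2006.

\bibitem[Py]{Py} P. Py, Quasi-morphismes et invariant de Calabi, {\em Ann. Sci. \'Ecole Norm. Sup.} 39 (2006).

\bibitem[Re]{Re} A. Reznikov, Continuous cohomology of the group of volume-preserving and symplectic diffeomorphisms, measurable transfer and higher asymptotic cycles, {\em Selecta Math.} 5 (1999).

\bibitem[Ru]{Ru} D. Ruelle, Rotation numbers for diffeomorphisms and flows, {\em Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 42 (1985).

\bibitem[Sh]{Sh} E. Shelukhin, The action homomorphism, quasimorphisms and moment maps on the space of compatible almost complex structures, {\em Comment. Math. Helv.} 89 (2014).

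\bibitem[St]{St} R. Steinberg, {\em Lectures on Chevalley groups}, Yale University, 1968.

\end{thebibliography}

\end{document}
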